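\documentclass[12pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{lmodern,microtype,mathtools,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\ex}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\psum}{\sideset{}{'}\sum}

\title{\Large\bf An elementary proof of the Weyl remainder bounds
on compact Heisenberg manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.}
Let \(R_M(\lambda)\) be the remainder in Weyl's law for the
sub-Laplacian on a compact Heisenberg manifold \(M\) of dimension
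\(2d+1\). Mao and Zhang recently showed that
\[
 R_M(\lambda)=O_M\bigl(\lambda^d(\log\lambda)^{2/3}\bigr),
 \qquad
 R_M(\lambda)=\Omega_\pm\bigl(\lambda^d\log\log\lambda\bigr).
\]
They deduce the first bound from a theorem of Walfisz, which rests on
the Vinogradov--Korobov method, and the explicit constant in the second
from a theorem of P\'etermann. We prove both bounds, with the same
exponent and the same constant, without these theorems. The lower bound
comes from one average over a progression, and the upper bound from the
spacing of sums of reciprocals of primes. Apart from the list of
eigenvalues, we quote only the estimates of Chebyshev and Mertens.

\medskip
\noindent\textbf{MSC2020.} Primary 35P20; Secondary 11N37, 11L07, 58J50

\smallskip
\noindent\textbf{Keywords.} Heisenberg manifold; Weyl remainder;
Sawtooth sum; Karatsuba's method

\section{Introduction}

The spectrum of the sub-Laplacian on a compact Heisenberg manifold is
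known explicitly, so the size of its Weyl remainder is a question in
number theory. The purpose of this note is to show that the best known
bounds require very little of that subject.

Fix \(d\geq1\) and a lattice \(\Gamma\) in the Heisenberg group
\(\mathbb H_d\), normalized as in Folland \cite{Fol04}. Write
\(N_M(\lambda)\) for the number of eigenvalues \(\leq\lambda\) of the
standard sub-Laplacian on \(M=\Gamma\backslash\mathbb H_d\), and put
\[
 R_M(\lambda)=N_M(\lambda)-A_d\vol(M)\lambda^{d+1},
 \qquad
 A_d=\frac{2}{(d+1)\pi^{d+1}}
 \sum_{j\geq0}\frac{\binom{j+d-1}{d-1}}{(j+d/2)^{d+1}}.
\]
Strichartz \cite{Str16} obtained
\(R_M(\lambda)=O_M(\lambda^d\log\lambda)\) and conjectured that the
logarithm can be removed. Mao and Zhang \cite{MZ26} disproved the
conjecture and lowered the power of the logarithm. We give short
self-contained proofs of their two main theorems.

\subsection{Main results}

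Let \(c>0\) be the period of \(\Gamma\) in the central variable, and let
\(L\) be the integer attached to \(\Gamma\) in \cite{Fol04}, so that
\(\vol(M)=Lc^{d+1}\). Write \(\gamma\) for Euler's constant, and set
\[
 \kappa_M=\frac{L(c/\pi)^d}{(d-1)!}.
\]
The first statement rules out Strichartz's conjecture from both sides.

\begin{theorem}[Mao--Zhang]\label{som}
For every compact Heisenberg manifold \(M\),
\[
 \limsup_{\lambda\to\infty}
 \frac{R_M(\lambda)}{\lambda^d\log\log\lambda}\geq\e^\gamma\kappa_M,
 \qquad
 \liminf_{\lambda\to\infty}
 \frac{R_M(\lambda)}{\lambda^d\log\log\lambda}\leq-\e^\gamma\kappa_M.
\]
\end{theorem}

The second limits the size of the oscillation.

\begin{theorem}[Mao--Zhang]\label{sup}
For every compact Heisenberg manifold \(M\) and all \(\lambda\geq1\),
\[
 R_M(\lambda)=O_M\bigl(\lambda^d(\log(2+\lambda))^{2/3}\bigr).
\]
\end{theorem}

\subsection{Proof strategy}

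Let \(\psi(t)=t-\lfloor t\rfloor-\frac12\). A prime on a summation sign
restricts the sum to positive integers \(q\equiv d\pmod2\).
Proposition~\ref{pred} turns both theorems into statements about
\begin{equation}\label{defS}
 S(x)=\psum_{q\leq x}\frac1q\,\psi\Bigl(\frac xq\Bigr).
\end{equation}
We carry the parity condition along, so no shifted sums occur and no
estimate has to be transferred from one sum to another.

For the upper bound, write \(q=mpp'\), where \(p\geq p'\) are the two
largest prime factors of \(q\). For fixed \(m\), H\"older's inequality
replaces \(1/p\) and \(1/p'\) by sums of \(k\) and \(l\) such
reciprocals. These sums determine their terms, and they are well spaced
because their denominators are bounded. The large sieve inequality
therefore applies. For typical \(p,p'\) with logarithms of order \(u\),
we take \(k,l\asymp(\log x)/u\), and the logarithm of the saving is of
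order \(u/(kl)\asymp u^3/(\log x)^2\). Cancellation thus begins at
\(u=(\log x)^{2/3}\).

For the lower bound, we average \(S\) over the points \(nQ+\frac12\), or
the points \(nQ-\frac12\), with \(Q<n\leq2Q\). The terms with \(q>Q\)
contribute \(O(1)\). Each remaining term is periodic in \(n\), and their
means all have the same sign. The divisors of \(Q=y!\) then give the
full constant.

\subsection{Backgrounds}

The leading term of Weyl's law for sums of squares of vector fields goes
back to M\'etivier \cite{Met76}. On Heisenberg manifolds, Folland
\cite{Fol04} computed the spectrum, and Strichartz \cite{Str16} reduced
the remainder to a sawtooth sum. Mao and Zhang \cite{MZ26} survey the
related geometric literature.

The upper bound in \cite{MZ26} is deduced from an estimate of Walfisz
\cite{Wal60,Wal63}. The standard proof of that estimate bounds
\(\sum_n\e^{2\pi ix/n}\) over short ranges by polynomial approximation
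and Vinogradov's mean value theorem; Suzuki \cite[Section~3]{Suz18}
describes this input. Section~\ref{ptup} replaces that whole chain by
two lemmas, which are proved in full.

The method of Section~\ref{ptup} comes from short Kloosterman sums.
Using H\"older's inequality together with sums of reciprocals is
Karatsuba's idea \cite{Kar95}, developed by Korolev \cite{Kor00} and by
Bourgain and Garaev \cite{BG14a,BG14b}. Bourgain and Garaev also split
off the largest prime factors, and \cite[Theorem~14]{BG14a} is a
real-variable bilinear estimate of the same shape as \eqref{core} below,
with an unspecified dependence on \(k\) and \(l\). We prove a version
for primes that is uniform in \(k\) and \(l\), and sum it over all
scales without losing a power of \(\log\log x\). We know of no earlier
proof of Walfisz's bound along these lines.

Averaging an error term over a progression is the method of Erd\H os and
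Shapiro \cite{ES51}. P\'etermann \cite{Pet87,Pet88} applied it to the
sum-of-divisors function; see \cite{Pet07} for divisors coprime to a
given integer. Mao and Zhang obtain Theorem~\ref{som} by quoting
P\'etermann's theorem and, for odd \(d\), iterating a dilation identity.
They also give a direct averaging argument, based on a centered sawtooth
and an analysis of jumps, which misses the factor \(\e^\gamma\).
Section~\ref{ptom} is a shortened form of the same method. It treats
both signs and both parities at once and never meets a discontinuity.

Section~\ref{spre} contains the reduction to \eqref{defS}.
Theorem~\ref{sup} is proved in Section~\ref{ptup}, and
Theorem~\ref{som}, independently, in Section~\ref{ptom}.

\section{Preliminaries}\label{spre}

The letters \(p,p'\) denote primes, \(\ex(t)=\e^{2\pi it}\), and
\(I_j=(\e^{j-1},\e^j]\) for integers \(j\geq1\). Chebyshev's bound
\(\pi(y)\ll y/\log y\) and Mertens' formula
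\cite[Theorems~7 and~429]{HW08} give
\begin{equation}\label{primes}
 \sum_{p\in I_j}\frac1p\ll\frac1j,
 \qquad
 \prod_{p\leq y}\Bigl(1-\frac1p\Bigr)^{-1}\sim\e^\gamma\log y.
\end{equation}

By \cite[Theorem~3.2]{Fol04}, the spectrum has two parts. One is the
spectrum of a flat \(2d\)-dimensional torus, and contributes
\(O_M(\lambda^d)\) to \(N_M(\lambda)\) for \(\lambda\geq1\). The other
consists of the numbers \(\pi|n|q/(2c)\), where \(n\in\Z\setminus\{0\}\)
and \(q=d+2j\) with \(j\in\Z_{\geq0}\). The pair \((n,q)\) has
multiplicity \(L|n|^dw(q)\), where
\begin{equation}\label{weight}
 w(q)=\binom{j+d-1}{d-1}=\frac{(q/2)^{d-1}}{(d-1)!}+O_d(q^{d-2}).
\end{equation}
We put \(w(q)=0\) for \(q<d\), which preserves the estimate in
\eqref{weight}.

\begin{proposition}[Strichartz]\label{pred}
As \(\lambda\to\infty\),
\begin{equation}\label{red}
 R_M(\lambda)=-4\kappa_M\lambda^d\,S(2c\lambda/\pi)+O_M(\lambda^d).
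\end{equation}
\end{proposition}

\begin{proof}
For \(t\geq1\) we have
\begin{equation}\label{power}
 \sum_{1\leq n\leq t}n^d
 =\frac{(\lfloor t\rfloor+\frac12)^{d+1}}{d+1}+O_d(t^{d-1})
 =\frac{t^{d+1}}{d+1}-t^d\psi(t)+O_d(t^{d-1}).
\end{equation}
Put \(x=2c\lambda/\pi\) and take \(t=x/q\). Since \(w(q)\ll_d q^{d-1}\),
\[
 N_M(\lambda)
 =\frac{2Lx^{d+1}}{d+1}\psum_{q\leq x}\frac{w(q)}{q^{d+1}}
 -2Lx^d\psum_{q\leq x}\frac{w(q)}{q^d}\psi\Bigl(\frac xq\Bigr)
 +O_M(x^d).
\]
Extending the first sum to infinity costs \(O_M(x^d)\) and produces
\(A_d\vol(M)\lambda^{d+1}\). By \eqref{weight}, the second sum is
\(2^{1-d}S(x)/(d-1)!+O_d(1)\).
\end{proof}

\section{Proof of Theorem~\ref{sup}}\label{ptup}

In view of \eqref{red}, we need the following form of Walfisz's
estimate.

\begin{theorem}\label{tup}
For \(x\geq2\) we have \(S(x)\ll(\log x)^{2/3}\).
\end{theorem}

We may suppose that \(x\) is large. In this section \(\Lambda=\log x\),
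and implied constants are absolute. We first recall the large sieve
inequality, with Gallagher's proof \cite{Gal67}. A set is
\(\delta\)-spaced if its distinct points are at least \(\delta\) apart,
and \(\|f\|^2=\sum_a|f(a)|^2\).

\begin{lemma}\label{lsieve}
Let \(F(t)=\sum_af(a)\ex(at)\), where \(a\) runs over a
\(\delta\)-spaced subset of \([0,A]\). If \(\mathcal T\subset[0,T]\) is
\(\eta\)-spaced, with \(0<\eta\leq T\), then
\[
 \sum_{t\in\mathcal T}|F(t)|^2
 \ll(A+\eta^{-1})(T+\delta^{-1})\|f\|^2.
\]
\end{lemma}

\begin{proof}
Put \(H=2T+\delta^{-1}\). As \(H\delta\geq1\),
\[
 \int_0^{2T}|F|^2
 \ll\int_{\mathbb R}|F(t)|^2\e^{-\pi t^2/H^2}dt
 =H\sum_{a,a'}f(a)\overline{f(a')}\,\e^{-\pi H^2(a-a')^2}
 \ll H\|f\|^2.
\]
In the same way \(\int_0^{2T}|F'|^2\ll A^2H\|f\|^2\). Now sum the
inequality \(|F(t)|^2\leq\int_t^{t+\eta}(\eta^{-1}|F|^2+2|FF'|)\) over
\(t\in\mathcal T\) and apply Cauchy--Schwarz.
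\end{proof}

The next lemma is the only source of cancellation.

\begin{lemma}\label{lbil}
Let \(1\leq v\leq u\) be integers, let \(\mathcal P\subset I_u\) and
\(\mathcal P'\subset I_v\) be sets of primes, and let
\(\e^{u+v}<\xi\leq x\). Put
\[
 z=\log\xi-u-v,\qquad
 \Delta=\max\{1,\operatorname{dist}(z,2u\Z)\},\qquad
 K_u=\frac{\Lambda^2}{u}+\Lambda\log\Lambda.
\]
Then
\[
 \sum_{p\in\mathcal P}\sum_{p'\in\mathcal P'}
 \frac1{pp'}\psi\Bigl(\frac{\xi}{pp'}\Bigr)
 \ll\frac1{uv}\Bigl(\frac{K_u}{v\Delta}\Bigr)^{2/5}.
\]
\end{lemma}

\begin{proof}
The sum is \(O(1/(uv))\) by \eqref{primes}, so we may assume that
\(v\Delta>20K_u\). Both \(v\) and \(\Delta\) are at most
\(u\leq\Lambda\), so both exceed \(20\log\Lambda\). In particular
\(\Delta=\operatorname{dist}(z,2u\Z)\), and all our primes exceed
\(\Lambda\). Set
\[
 k=\lceil z/(2u)\rceil,\quad l=\lceil z/(2v)\rceil,
 \qquad\text{so that}\qquad
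 1\leq k\leq l,\quad ku\leq\Lambda,\quad lv\leq\Lambda.
\]
By \eqref{primes} there is an absolute constant \(c_0\in(0,1/\e]\) such
that the weights \(\alpha_p=c_0u/p\) on \(\mathcal P\) and
\(\beta_{p'}=c_0v/p'\) on \(\mathcal P'\) each have total mass at most
\(1\). For integers \(h\geq1\), consider
\[
 W_h=\sum_{p,p'}\alpha_p\beta_{p'}\,\ex\Bigl(\frac{h\xi}{pp'}\Bigr).
\]

H\"older's inequality gives, for some \(\theta_p\) of modulus \(1\),
\[
 |W_h|^l
 \leq\sum_p\alpha_p\theta_p
 \Bigl(\sum_{p'}\beta_{p'}\ex\Bigl(\frac{h\xi}{pp'}\Bigr)\Bigr)^l
 \leq\sum_bg(b)
 \Bigl|\sum_p\alpha_p\theta_p\,\ex\Bigl(\frac{h\xi b}{p}\Bigr)\Bigr|.
\]
Here and below
\[
 g(b)=\sum_{1/p'_1+\dots+1/p'_l=b}\ \prod_{i=1}^l\beta_{p'_i},
 \qquad
 f(a)=\sum_{1/p_1+\dots+1/p_k=a}\ \prod_{i=1}^k\alpha_{p_i}\theta_{p_i},
\]
and \(a,b\) run over the numbers that have such representations. Note
that \(\sum g\leq1\) and \(\sum|f|\leq1\). A second use of H\"older's
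inequality, followed by Cauchy--Schwarz, yields
\begin{equation}\label{holder}
 |W_h|^{2kl}
 \leq\Bigl(\sum_bg(b)\Bigl|\sum_af(a)\ex(h\xi ab)\Bigr|\Bigr)^2
 \leq\|g\|^2\sum_b\Bigl|\sum_af(a)\ex(h\xi ab)\Bigr|^2.
\end{equation}

If \(\sum_pr_p/p=0\) with integers \(r_p\), then \(p\mid r_p\) for every
\(p\). Our primes exceed \(k\), so \(a\) determines \(p_1,\dots,p_k\) up
to order. Hence
\[
 \|f\|^2\leq\max|f|\leq k!\,(u\e^{-u})^k\leq\Lambda^k\e^{-ku},
 \qquad\text{and likewise}\qquad
 \|g\|^2\leq\Lambda^l\e^{-lv}.
\]
The fractions \(a\) and \(b\) have denominators at most \(\e^{ku}\) and
\(\e^{lv}\), respectively. Lemma~\ref{lsieve} therefore applies to the
points \(t=h\xi b\), with
\[
 A=k\e^{1-u},\qquad \delta=\e^{-2ku},\qquad
 T=h\xi l\e^{1-v},\qquad \eta=\xi\e^{-2lv}.
\]
Since \(\xi=\e^{z+u+v}\), inequality \eqref{holder} becomes
\begin{align}
 |W_h|^{2kl}
 &\ll hkl\Lambda^{k+l}\e^{-ku-lv}
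 \bigl(1+\e^{(2l-1)v-z}\bigr)\bigl(\e^z+\e^{(2k-1)u}\bigr)\notag\\
 &=hkl\Lambda^{k+l}
 \bigl(\e^{z/2-lv}+\e^{(l-1)v-z/2}\bigr)
 \bigl(\e^{z/2-ku}+\e^{(k-1)u-z/2}\bigr).\label{core}
\end{align}
By the choice of \(l\) and \(k\), the first bracket in \eqref{core} is
at most \(2\) and the second is at most \(2\e^{-\Delta/2}\). Also
\(5l\log\Lambda\leq5K_u/v\leq\Delta/4\). So for large \(x\) we have
\(|W_h|^{2kl}\leq h\Lambda^{5l}\e^{-\Delta/2}\leq h\e^{-\Delta/4}\).
As \(kl\leq\Lambda^2/(uv)\leq K_u/v\), it follows that
\[
 |W_h|\leq h^{1/2}\eps^2,
 \qquad\text{where}\quad
 \eps=\exp\Bigl(-\frac{v\Delta}{16K_u}\Bigr).
\]

To return to \(\psi\), let \(\psi_\eps(t)=\eps^{-1}\int_t^{t+\eps}\psi\).
This continuous function has mean zero and Fourier coefficients
\(O(\eps^{-1}h^{-2})\). Because \(\psi(t)-t\) is nonincreasing,
\[
 \psi_\eps(t)-\eps\leq\psi(t)\leq\psi_\eps(t-\eps)+\eps.
\]
The weights are positive, so
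\[
 \sum_{p,p'}\alpha_p\beta_{p'}\psi\Bigl(\frac{\xi}{pp'}\Bigr)
 \ll\eps+\sum_{h\geq1}\frac{|W_h|}{\eps h^2}
 \ll\eps\ll\Bigl(\frac{K_u}{v\Delta}\Bigr)^{2/5}.
\]
Dividing by \(c_0^2uv\) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tup}]
Let \(P(n)\) be the largest prime factor of \(n\), and define \(j(n)\)
by \(P(n)\in I_{j(n)}\), with \(P(1)=j(1)=1\). By \eqref{primes},
\begin{equation}\label{mass}
 \sum_{n:\,j(n)=j}\frac1n
 \leq1+\Bigl(\sum_{p\in I_j}\frac1p\Bigr)
 \prod_{p\leq\e^j}\Bigl(1-\frac1p\Bigr)^{-1}\ll1
 \qquad(j\geq1).
\end{equation}
Every composite \(q\) is uniquely of the form \(mpp'\) with
\(P(m)\leq p'\leq p\). Its \emph{type} is the triple \((m,u,v)\) for
which \(p\in I_u\) and \(p'\in I_v\). Call a type \emph{good} if
\[
 v<u,\qquad u>\Lambda^{2/3},\qquad m\e^{u+v}<x.
\]
We discard all \(q\leq x\) that do not have a good type, and bound their
total weight \(\sum1/q\) by \eqref{primes} and \eqref{mass}.
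\begin{itemize}
\item The primes and \(q=1\) have weight \(O(\log\Lambda)\).
\item Those with \(v=u\) have weight
 \(\ll\sum_{u\leq\Lambda+1}u^{-2}\cdot u\ll\log\Lambda\), since
 \(j(m)\leq u\).
\item Those with \(u=j(q)\leq\Lambda^{2/3}\) have weight
 \(O(\Lambda^{2/3})\).
\item Those with \(m\e^{u+v}\geq x\) lie in \((\e^{-2}x,x]\), and so have
 weight \(O(1)\).
\end{itemize}

Now fix a good type. The conditions \(q\leq x\) and \(p'\leq p\) hold
automatically, and \(p\) is odd. Thus \(p\) runs over all primes in
\(I_u\), while \(p'\) runs independently over the primes in \(I_v\) with
\(p'\geq P(m)\) and \(mp'\equiv d\pmod2\). By Lemma~\ref{lbil} with
\(\xi=x/m\), this type contributes to \(S(x)\) an amount
\[
 \ll\frac{K_u^{2/5}}{mu}\,v^{-7/5}\Delta^{-2/5}.
\]
Keep \(m\) and \(u\) fixed, and put \(j=j(m)\). As \(v\) runs over
\(j\leq v<u\), the number \(z=\log(x/m)-u-v\) moves in unit steps
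through an interval of length less than \(u\). Hence
\(\lfloor\Delta\rfloor\) takes each value \(O(1)\) times. Separating the
cases \(\Delta\geq j\) and \(\Delta<j\), we find
\[
 \sum_vv^{-7/5}\Delta^{-2/5}
 \ll j^{-2/5}\sum_{v\geq j}v^{-7/5}+j^{-7/5}\sum_{1\leq n\leq j}n^{-2/5}
 \ll j^{-4/5}.
\]
By \eqref{mass}, summing this over \(m\) with weight \(1/m\) gives
\(\ll\sum_{j<u}j^{-4/5}\ll u^{1/5}\). The good types therefore
contribute
\begin{align*}
 \ll\sum_{\Lambda^{2/3}<u\leq\Lambda}\frac{K_u^{2/5}}{u^{4/5}}
 &\leq\Lambda^{4/5}\sum_{u>\Lambda^{2/3}}u^{-6/5}
 +(\Lambda\log\Lambda)^{2/5}\sum_{u\leq\Lambda}u^{-4/5}\\
 &\ll\Lambda^{2/3}+\Lambda^{3/5}(\log\Lambda)^{2/5}
 \ll\Lambda^{2/3}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sup}]
For large \(\lambda\), insert Theorem~\ref{tup} into \eqref{red}. For
bounded \(\lambda\geq1\) the assertion is trivial.
\end{proof}

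\begin{remark}
The same proof works with the M\"obius function \(\mu(q)\) in place of
the parity condition: on a good type, \(\mu(q)\) equals \(\mu(m)\) if
\(p'>P(m)\) and vanishes otherwise. For Euler's function, the identity
\(\sum_{n\leq x}\varphi(n)=\sum_{q\leq x}\mu(q)\sum_{n\leq x/q}n\) and
\eqref{power} then give
\(\sum_{n\leq x}\varphi(n)=3x^2/\pi^2+O(x(\log x)^{2/3})\). The bound of
Liu \cite{Liu16} has an additional factor \((\log\log x)^{1/3}\).
\end{remark}

\section{Proof of Theorem~\ref{som}}\label{ptom}

Here the arithmetic statement is as follows.

\begin{theorem}\label{tom}
We have
\[
 \limsup_{x\to\infty}\frac{S(x)}{\log\log x}\geq\frac{\e^\gamma}4,
 \qquad
 \liminf_{x\to\infty}\frac{S(x)}{\log\log x}\leq-\frac{\e^\gamma}4.
\]
\end{theorem}

Both inequalities come from one mean value.

\begin{lemma}\label{lmean}
For every integer \(Q\geq1\), with an absolute implied constant,
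\[
 \frac1Q\sum_{Q<n\leq2Q}S\bigl(nQ\pm\tfrac12\bigr)
 =\mp\frac12\psum_{q\leq Q}\frac{\gcd(q,Q)}{q^2}+O(1).
\]
\end{lemma}

\begin{proof}
Each point \(x=nQ\pm\frac12\) lies in \([Q^2,3Q^2]\). On the interval
\(Q\leq t\leq x\), the function \(\psi(x/t)\) has total variation at
most \(2x/Q\). Hence \(\psi(x/t)/t\) is bounded and has total variation
at most \(2x/Q^2+1\leq7\). Comparing the sum with an integral, we get
\[
 \psum_{Q<q\leq x}\frac1q\psi\Bigl(\frac xq\Bigr)
 =\frac12\int_Q^x\psi\Bigl(\frac xt\Bigr)\frac{dt}t+O(1)
 =\frac12\int_1^{x/Q}\frac{\psi(s)}s\,ds+O(1)=O(1),
\]
because \(\psi\) has a bounded primitive.

Now let \(q\leq Q\) and \(r=\gcd(q,Q)\). As \(n\) runs over \(q\)
consecutive integers, \(nQ\pm\frac12\) takes each of the values
\(\pm(ir+\frac12)\), \(0\leq i<q/r\), equally often modulo \(q\). Since
\(\psi\) is odd away from the integers, the mean of
\(\psi((nQ\pm\frac12)/q)\) over these \(n\) is
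\[
 \pm\Bigl(\frac{q-r+1}{2q}-\frac12\Bigr)=\mp\frac{r-1}{2q}.
\]
Its mean over \(Q<n\leq2Q\) differs from this by \(O(q/Q)\). Multiply by
\(1/q\), sum over \(q\leq Q\) with \(q\equiv d\pmod2\), and use
\(\sum q^{-2}<\infty\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tom}]
Take \(Q=y!=\prod_{p\leq y}p^{\nu_p}\) and let \(y\to\infty\). Each
\(\nu_p\) is at least \(1\) and tends to infinity, so
\(\sum_{p\leq y}p^{-\nu_p-1}\to0\) by dominated convergence. Thus
\eqref{primes} gives
\[
 \sum_{q\mid Q}\frac1q
 =\prod_{p\leq y}\frac{1-p^{-\nu_p-1}}{1-p^{-1}}\sim\e^\gamma\log y.
\]
The factor at \(p=2\) tends to \(2\), so the odd divisors and the even
divisors each account for asymptotically half of this sum. Therefore
\[
 \psum_{q\leq Q}\frac{\gcd(q,Q)}{q^2}
 \geq\psum_{q\mid Q}\frac1q\sim\frac{\e^\gamma}2\log y.
\]
By Lemma~\ref{lmean}, each of \(S\) and \(-S\) is at least
\((\e^\gamma/4+o(1))\log y\) somewhere in \([Q^2,3Q^2]\). Throughout
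that interval, \(\log\log x\sim\log\log(y!)\sim\log y\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{som}]
Divide \eqref{red} by \(\lambda^d\log\log\lambda\), and note that
\(\log\log(2c\lambda/\pi)\sim\log\log\lambda\). The factor
\(-4\kappa_M\) turns the constants \(\mp\e^\gamma/4\) of
Theorem~\ref{tom} into \(\pm\e^\gamma\kappa_M\).
\end{proof}

\end{document}
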